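\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PW}{{}^PW}
\newcommand{\Path}{{\rm Path}}
\newcommand{\Arc}{{\rm Arc}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\TL}{{\rm TL}_{(W,P)}(q)}
\newcommand{\one}{{\sf 1}}
\newcommand{\T}{{\sf T}}
\newcommand{\unu}{{\underline{\nu}}}
\newcommand{\umu}{{\underline{\mu}}}
\newcommand{\w}{{\underline{w}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

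\begin{document}

\title{Oriented Temperley--Lieb algebras and orthogonal roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the anti-spherical Kazhdan--Lusztig polynomials of a
Hermitian symmetric pair count standard basis elements in a module for the oriented
Temperley--Lieb algebra. One product formula on minuscule weights replaces the diagram
calculus and the computer calculations of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

The anti-spherical Kazhdan--Lusztig polynomials $n_{\la,\nu}(q)$ of a parabolic Coxeter
system $(W,P)$ are defined by a recursion which involves subtraction. Deodhar
\cite{Deo90} suggested obtaining them by counting instead. One fixes a reduced word
$\unu$, forms the set $\Path(\la,\unu)$ of paths in the coset graph which follow $\unu$
and end at $\la$, and looks for a subset whose degree generating function is
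$n_{\la,\nu}(q)$. In the refinement of Libedinsky and Williamson
\cite[Problem 1.2]{LW21}, paths label light leaves. The span of these light leaves has
a quotient $\mathbb N_{\la,\unu}$ of graded dimension $n_{\la,\nu}(q)$, and the chosen
subset should give a basis of it.

Bowman, De Visscher, Farrell, Hazi and Norton found such subsets for all Hermitian
symmetric pairs, in terms of their oriented Temperley--Lieb algebra $\TL$
\cite[Theorem A]{BDFHN}. In this paper we give a simpler proof of their theorem, with
one description of the subsets for all types.

To state it, identify the minimal coset representatives $\PW$ with the orbit of a
minuscule weight of the dual root system. An {\sf inversion} of $\nu\in\PW$ is a positive
root $\gamma$ with $\nu+\gamma\in\PW$. There is a unique set of inversions, $\Arc(\nu)$,
such that no two of its members differ by a root and every other inversion is a member
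plus a positive root. We call its members the {\sf arcs} of $\nu$. A path
$\T\in\Path(\la,\unu)$, and the corresponding element $E_\T\in\TL$, are called
{\sf standard} if $\la-\nu$ is a sum of distinct arcs of $\nu$.

\begin{thmA}
Let $(W,P)$ be any Hermitian symmetric pair, and choose a reduced word $\unu$ for each
$\nu\in\PW$.
\begin{enumerate}
\item Each set $\Path(\la,\unu)$ has at most one element. The elements $E_\T$, for $\T$
in these sets, form a basis of the anti-spherical module $\one_\varnothing\TL$.
\item The standard elements $E_\T$ with $\T\in\Path(\la,\unu)$ index a basis of
$\mathbb N_{\la,\unu}$, and
\[
n_{\la,\nu}(q)=\sum_{\substack{\T\in\Path(\la,\unu)\\ \T\ \mathrm{standard}}}q^{\deg\T}
=\begin{cases}
q^k&\text{if $\la-\nu$ is a sum of $k$ distinct arcs of $\nu$,}\\
0&\text{if $\la-\nu$ is not such a sum.}
\end{cases}
\]
If $W$ is simply laced, then every basis element is standard.
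\item The basis, the degrees of its elements and its standard subset do not depend on
the reduced words chosen.
\end{enumerate}
\end{thmA}

The proof in \cite{BDFHN} goes type by type. For three of the infinite families it
identifies $\TL$ with an algebra of decorated tangles, using Green's diagram calculus
and a theory of tilings, and then computes the degree of each kind of strand. For the
remaining pairs it writes out the matrices, with a computer in type $E_7$.

Our proof rests on the observation that the generating function of all paths along
$\unu$ is a product of binomials, indexed by pairwise orthogonal vectors. This takes
one short induction, the same in every type. It shows at once that paths are determined
by their endpoints, and that in simply laced type they count Kazhdan--Lusztig
polynomials. A second induction identifies the vectors as the arcs. The two non-simply
laced families follow by recolouring the coset graph. We take only definitions from
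\cite{BDFHN}. Beyond elementary facts on root systems and coset representatives, the only
result we use is Tits' solution of the word problem.

Closed formulae for these polynomials have a long history. Enright and Shelton
\cite{ES87} described the composition factors of parabolic Verma modules by sets of
orthogonal roots, and Collingwood, Irving and Shelton \cite{CIS88} described the Loewy
layers in the same terms. The orthogonal-root form of the answer is therefore due to
them; their arguments take place in category $\mathcal O$. Rules for individual types
appear in \cite{Boe88,Bre09,BS11,CD11,LS13}, and in type $A$ the product over arcs is
familiar from the graphical calculus of \cite{FK97}. Our inductive step resembles the
action of Brauer algebras on sets of orthogonal roots \cite{CFW09}. The passage to simply
laced type is classical \cite[\S3.1]{BP99}. It occurs in \cite{BDFHN} as parity
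specialisation, and Baine \cite{Bai24} applies it to Hecke categories. What we add is the
direct, type-free derivation from paths.

Section~\ref{sec:weights} fixes notation and Section~\ref{sec:product} proves the product
formula. Section~\ref{sec:TL} constructs the basis of the anti-spherical module. In
Section~\ref{sec:arcs} we identify the arcs, and in Section~\ref{sec:fact} we treat the
non-simply laced pairs and complete the proof of Theorem A.

\section{Kazhdan--Lusztig polynomials and minuscule weights}\label{sec:weights}

Throughout, $(W,P)$ is a {\sf Hermitian symmetric pair}. The simply laced pairs are
\[
(A_n,A_{k-1}\times A_{n-k}),\quad (D_n,A_{n-1}),\quad (D_n,D_{n-1}),\quad
(E_6,D_5),\quad (E_7,E_6),
\]
and the others are $(B_n,B_{n-1})$ and $(C_n,A_{n-1})$. We write $s_i$ for the Coxeter
generators, $m_{ij}$ for the order of $s_is_j$, and $\PW$ for the set of minimal
representatives of $P\backslash W$.

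\subsection{Cosets as weights}
Let $R$ be the root system \emph{dual} to the one which names $W$, in a Euclidean space
$V$. It has simple roots $\alpha_i$, positive roots $R^+$ and height function $\hgt$. For
$x\in V$ put $x_i=\langle x,\alpha_i^\vee\rangle$. The group $W$ acts on the right by
$xs_i=x-x_i\alpha_i$.

Let $\varpi$ be the fundamental weight at the node outside $P$. Its stabiliser is $P$,
and it is {\sf minuscule}: it pairs with every coroot to give $0$ or $\pm1$. We identify
$w\in\PW$ with $\varpi w$. Thus $\PW$ becomes the orbit $\Lambda=\varpi W$, and the
identity coset $\varnothing$ becomes $\varpi$. We have
\begin{equation}\label{eq:min}
\la_i\in\{0,1,-1\}\qquad\text{for all }\la\in\Lambda\text{ and all }i.
\end{equation}
For $w\in\PW$, the element $ws_i$ lies either in $\PW$ or in $Pw$. If $\la=\varpi w$, the
first case is the case $\la_i\neq0$, and then $\ell(\la s_i)=\ell(\la)+\la_i$. In
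particular $\ell(\la)=\hgt(\varpi-\la)$. The {\sf $i$-edges} of the coset graph are the
pairs $\{\la,\la s_i\}$ with $\la_i\neq0$, that is, the pairs in $\Lambda$ which differ
by $\alpha_i$.

\subsection{Paths and the light leaves matrix}
A {\sf step} $\la\xrightarrow{\,i\,}\mu$ consists of $\la\in\Lambda$ with $\la_i\neq0$ and
$\mu\in\{\la,\la s_i\}$. If $\mu=\la$ it is a {\sf loop} and has degree $\la_i$. Otherwise
it has degree $0$. A {\sf path}
\[
\T:\quad\la^0\xrightarrow{\,i_1\,}\la^1\xrightarrow{\,i_2\,}\cdots
\xrightarrow{\,i_r\,}\la^r
\]
has {\sf word} $s_{i_1}\cdots s_{i_r}$, and $\deg\T$ is the sum of the degrees of its
steps. Let $\Path(\la,\w)$ be the set of paths from $\varnothing$ to $\la$ with word $\w$.
Every prefix of a reduced word $\unu$ for $\nu\in\PW$ represents an element of $\PW$. So
$\unu$ is the word of a path from $\varnothing$ to $\nu$ without loops, and every other
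path from $\varnothing$ with this word ends at a shorter coset.

\begin{defn}\label{def:KL}
The {\sf light leaves matrix} $\Delta$ has entries
$\Delta_{\la,\unu}=\sum_{\T\in\Path(\la,\unu)}q^{\deg\T}$. It is unitriangular when the
cosets are ordered by length. There is exactly one way to write $\Delta=NB$ with
$N=(n_{\la,\nu})$ and $B=(b_{\la,\unu})$ unitriangular, $n_{\la,\nu}\in q\ZZ[q]$ for
$\la\neq\nu$, and $b_{\la,\unu}\in\ZZ[q+q^{-1}]$. The $n_{\la,\nu}$ are the
{\sf anti-spherical Kazhdan--Lusztig polynomials}.
\end{defn}

This is the definition used in \cite[Section 2]{BDFHN}. It restates the usual
characterisation by self-duality \cite[Section 3]{Soe97}.

Let $M$ be the span of $\{e^\la\mid\la\in\Lambda\}$ in the group algebra of $V$ over
$\ZZ[q,q^{-1}]$, where $e^xe^y=e^{x+y}$. Define operators $U_i$ on $M$ by
\begin{equation}\label{eq:U}
e^\la U_i=\begin{cases}e^{\la s_i}+q^{\la_i}e^\la&\text{if }\la_i\neq0,\\
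0&\text{if }\la_i=0.\end{cases}
\end{equation}
For $\w=s_{i_1}\cdots s_{i_r}$ put $U_\w=U_{i_1}\cdots U_{i_r}$, and likewise for other
families of operators. The terms of \eqref{eq:U} correspond to the steps out of $\la$,
so
\[
e^\varpi U_\unu=\sum_{\la\in\Lambda}\Delta_{\la,\unu}\,e^\la .
\]

\section{A product formula for the light leaves matrix}\label{sec:product}

\begin{thm}\label{thm:product}
Let $\unu$ be a reduced word for $\nu\in\PW$. There are a set $A_\unu$ of pairwise
orthogonal vectors, each a non-empty sum of simple roots, and integers $d_\beta$ such
that
\begin{equation}\label{eq:product}
e^\varpi U_\unu=e^\nu\prod_{\beta\in A_\unu}(1+q^{d_\beta}e^\beta).
\end{equation}
If $W$ is simply laced, then $A_\unu\subseteq R^+$ and every $d_\beta$ equals $1$.
\end{thm}

\begin{proof}
For the empty word take the empty set. Now let $\unu=\umu s_i$ and $\alpha=\alpha_i$, so
that $\mu_i=1$ and $\nu=\mu-\alpha$. Expand the product for $\umu$. It has one term for
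each $S\subseteq A_\umu$, with exponent $\mu+\sum_{\beta\in S}\beta$. Nothing cancels, so
all these exponents lie in $\Lambda$, and \eqref{eq:min} gives
\[
c(S):=1+\sum_{\beta\in S}\beta_i\in\{0,1,-1\}.
\]
Taking $S$ to be a singleton shows that every $\beta_i\leq0$. Put
\[
X=\{\beta\in A_\umu\mid\beta_i<0\},\qquad \sigma=\sum_{\beta\in X}\beta,\qquad
d=\sum_{\beta\in X}d_\beta .
\]
Taking $S=X$ shows that $\sigma_i\geq-2$. Hence $c(S)=1$ exactly when $S\cap X$ is empty,
and $c(S)=-1$ exactly when $S\supseteq X$ and $\sigma_i=-2$. By \eqref{eq:U}, the operator
$U_i$ multiplies terms of the first kind by $e^{-\alpha}(1+qe^\alpha)$, multiplies terms
of the second kind by $q^{-1}(1+qe^\alpha)$, and kills the rest. Therefore
\begin{equation}\label{eq:step}
e^\varpi U_\unu=e^\nu(1+qe^\alpha)\prod_{\beta\in A_\umu\setminus X}(1+q^{d_\beta}e^\beta)
\times\begin{cases}1+q^{d-1}e^{\alpha+\sigma}&\text{if }\sigma_i=-2,\\
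1&\text{otherwise.}\end{cases}
\end{equation}
Let $A_\unu$ consist of $\alpha$, the elements of $A_\umu\setminus X$, and also
$\alpha+\sigma$ if $\sigma_i=-2$. The elements of $A_\umu\setminus X$ are orthogonal to
$\alpha$ and to $\sigma$. If $\sigma_i=-2$, then $\alpha+\sigma$ is orthogonal to $\alpha$.
This proves \eqref{eq:product}.

Suppose that $W$ is simply laced. By induction each $\beta\in X$ is a positive root, so
$\beta_i=-1$. Thus $\sigma_i=-2$ exactly when $X$ has two elements $\beta,\beta'$. In that
case $\alpha+\sigma=\alpha s_\beta s_{\beta'}$ is a root and $d-1=1$.
\end{proof}

\begin{cor}\label{cor:unique}
Each set $\Path(\la,\unu)$ has at most one element. If $W$ is simply laced, then
$N=\Delta$.
\end{cor}

\begin{proof}
Non-zero orthogonal vectors are linearly independent, so the terms in the expansion of
\eqref{eq:product} have distinct exponents. In simply laced type, every term other than
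$e^\nu$ carries a positive power of $q$.
\end{proof}

\section{The oriented Temperley--Lieb algebra and its path basis}\label{sec:TL}

\subsection{Contractible words and full commutativity}
We call a word {\sf contractible} if it is $s_is_i$, or if it is $s_is_js_i$ with
$\langle\alpha_j,\alpha_i^\vee\rangle=-1$. The last condition says that either $m_{ij}=3$,
or $m_{ij}=4$ and $i$ is the short node in the root system which names $W$. A {\sf factor}
of a word is a block of consecutive letters.

\begin{defn}[{\cite[Section 3]{BDFHN}}]\label{def:TL}
The {\sf oriented Temperley--Lieb algebra} $\TL$ is generated over $\ZZ[q,q^{-1}]$ by
orthogonal idempotents $\one_\la$ ($\la\in\Lambda$) with sum $1$, and elements $E_i$. We
require that $\one_\la E_i\one_\mu=0$ unless $\la\xrightarrow{\,i\,}\mu$ is a step, and that
\begin{equation}\label{eq:R1}
E_iE_j=E_jE_i\quad(m_{ij}=2),\qquad\qquad E_iE_jE_i=E_i\quad(m_{ij}=3).
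\end{equation}
For $\la_i\neq0$ and $\mu,\nu\in\{\la,\la s_i\}$ we further require that
\begin{align}
\one_\mu E_i\one_\la E_i\one_\nu&=q^{\la_i}\one_\mu E_i\one_\nu,\label{eq:R2}\\
\one_\mu E_i\one_\la E_j\one_\la E_i\one_\nu&=\one_\mu E_i\one_\nu
\qquad\text{if $m_{ij}=4$, $\langle\alpha_j,\alpha_i^\vee\rangle=-1$ and $\la_j\neq0$.}
\label{eq:R3}
\end{align}
The right ideal $\one_\varnothing\TL$ is the {\sf anti-spherical module}. A path $\T$ gives
an element $E_\T=\one_{\la^0}E_{i_1}\one_{\la^1}\cdots E_{i_r}\one_{\la^r}$, to which we
assign the degree $\deg\T$.
\end{defn}

\begin{lem}\label{lem:local}
Suppose that $\langle\alpha_j,\alpha_i^\vee\rangle=-1$.
\begin{enumerate}
\item The middle step of a path with word $s_is_js_i$ is a loop, at a vertex $\la$ with
$\la_j=-\la_i$.
\item If $m_{ij}=3$, exactly one end of each $i$-edge lies on a $j$-edge. If $m_{ij}=4$,
both ends do.
\end{enumerate}
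\end{lem}

\begin{proof}
If the middle step starts at $\la$, then $\la_i,\la_j\in\{1,-1\}$. So
$(\la s_j)_i=\la_i+\la_j$ is even, and it vanishes by \eqref{eq:min}. The third step
therefore cannot start at $\la s_j$, which proves (1). The values of $\la_j$ at the two
ends of an $i$-edge differ by $1$ if $m_{ij}=3$ and by $2$ if $m_{ij}=4$. So (2) also
follows from \eqref{eq:min}.
\end{proof}

We use Tits' theorem \cite[Theorem 3.3.1]{BB05}: any word can be made reduced by braid
moves and deletions of factors $s_is_i$, and any two reduced words for one element are
related by braid moves. Part (1) of the next lemma is well known \cite{Ste96}.

\begin{lem}\label{lem:words}
\begin{enumerate}
\item Any two reduced words for $\nu\in\PW$ are related by commutations.
\item If $\w$ is not a reduced word for an element of $\PW$, then commutations turn it
into a word which has a contractible factor or begins with a generator of $P$.
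\end{enumerate}
\end{lem}

\begin{proof}
Each side of a braid relation of length $3$ or $4$ has a contractible factor. A reduced
word for $\nu$ is the word of a path without loops, so it has no contractible factor by
Lemma~\ref{lem:local}(1). This proves (1).

For (2), suppose that no word in the commutation class of $\w$ has a contractible factor.
Then this class is closed under braid moves and admits no deletion. So it is the set of
all reduced words for some $w\in W$. As $w\notin\PW$, one of these words begins with a
generator of $P$.
\end{proof}

\subsection{A family of representations}
Let $t=(t_i)$ be units in a commutative ring, with $t_i=t_j$ whenever $m_{ij}=3$. On the
free module with basis $\{e^\la\}$, let $p_\la$ be the projection onto $e^\la$, and define
$u_i$ by \eqref{eq:U} with $t_i$ in place of $q$. Thus $u_i$ is a sum of rank one blocks
$\left(\begin{smallmatrix}t_i&1\\1&t_i^{-1}\end{smallmatrix}\right)$, one for each $i$-edge.
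For $\la_i\neq0$ and $\mu,\nu\in\{\la,\la s_i\}$ it follows that
\begin{equation}\label{eq:u1}
p_\mu u_ip_\la u_ip_\nu=t_i^{\la_i}\,p_\mu u_ip_\nu,\qquad
p_\mu u_ip_\la u_jp_\la u_ip_\nu=(t_i/t_j)^{\la_i}\,p_\mu u_ip_\nu .
\end{equation}
In the second identity we assume $\langle\alpha_j,\alpha_i^\vee\rangle=-1$ and $\la_j\neq0$,
so that $p_\la u_jp_\la=t_j^{-\la_i}p_\la$ by Lemma~\ref{lem:local}(1). Summing over $\la$
and using Lemma~\ref{lem:local}, we obtain, for the same pairs $i,j$,
\begin{equation}\label{eq:u2}
u_i^2=(t_i+t_i^{-1})u_i,\qquad
u_iu_ju_i=\begin{cases}u_i&\text{if }m_{ij}=3,\\
(t_i/t_j+t_j/t_i)\,u_i&\text{if }m_{ij}=4.\end{cases}
\end{equation}
If $m_{ij}=2$, then $(\la s_j)_i=\la_i$ and $(\la s_i)_j=\la_j$, so $u_i$ and $u_j$ commute.

We need two choices of $t$. The first is $t_i=q$ for all $i$. It shows that
$E_i\mapsto U_i$, $\one_\la\mapsto p_\la$ makes $M$ a $\TL$-module.

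For the second, work over $\mathbb C$ and let $\zeta=\exp(\pi\sqrt{-1}/6)$. If the Dynkin
diagram has a double bond, put $t_i=\zeta$ at one leaf on that bond. Put $t_i=\zeta^2$ at
all other nodes. Now $\zeta^2+\zeta^{-2}=1$ and $\zeta+\zeta^{-1}=\sqrt3$. So by
\eqref{eq:u2}, the operators $F_i=u_i/(t_i+t_i^{-1})$ on $M'=\bigoplus_\la\mathbb Ce^\la$
satisfy
\begin{equation}\label{eq:F}
F_i^2=F_i,\qquad F_iF_j=F_jF_i\ \ (m_{ij}=2),\qquad
F_iF_jF_i=F_i\ \ (\langle\alpha_j,\alpha_i^\vee\rangle=-1).
\end{equation}

\subsection{The basis of the anti-spherical module}
The spanning argument below is the usual one, and is also that of \cite{BDFHN}. For linear
independence we tensor the two representations just built. Martin and Woodcock
\cite{MW03} use a similar device for the blob algebra.

\begin{thm}\label{thm:basis}
The elements $E_\T$, for $\la,\nu\in\PW$ and $\T\in\Path(\la,\unu)$, form a
$\ZZ[q,q^{-1}]$-basis of $\one_\varnothing\TL$. The existence of $\T$, its degree and the
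element $E_\T$ depend only on $\la$ and $\nu$.
\end{thm}

\begin{proof}
Let $L_\w$ be the span of the $E_\T$ for paths $\T$ from $\varnothing$ with word $\w$. The
module is the sum of the $L_\w$. If $m_{ij}=2$, a path with word $s_is_j$ is determined by
its endpoints $\la,\mu$, so its element is
$\one_\la E_iE_j\one_\mu=\one_\la E_jE_i\one_\mu$. Hence commutations do not change $L_\w$.

Replacing a contractible factor of $\w$ by its first letter gives a shorter word $\w'$
with $L_\w\subseteq L_{\w'}$. For $s_is_i$ this is \eqref{eq:R2}. For $m_{ij}=4$ it is
\eqref{eq:R3} together with Lemma~\ref{lem:local}(1). For $m_{ij}=3$ it is \eqref{eq:R1},
because a path with word $s_is_js_i$ is then determined by its endpoints, by
Lemma~\ref{lem:local}. Finally, $L_\w=0$ if $\w$ begins with a generator of $P$. By
Lemma~\ref{lem:words} and induction on length, the $L_\unu$ span.

By \eqref{eq:F}, the operators $U_i\otimes F_i$ and $p_\la\otimes1$ make
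$M\otimes_\ZZ M'$ a $\TL$-module. For $\T\in\Path(\la,\unu)$ we have
\[
(e^\varpi\otimes e^\varpi)E_\T=q^{\deg\T}\,e^\la\otimes e^\varpi F_\unu .
\]
The vectors $e^\varpi F_\unu$ form a basis of $M'$, since each is a non-zero multiple of
$e^\nu$ plus shorter terms. By Corollary~\ref{cor:unique}, distinct paths give distinct
pairs $(\la,\nu)$. So the $E_\T$ are linearly independent.

The same corollary shows that $E_\T=\one_\varnothing E_\unu\one_\la$ and that $q^{\deg\T}$
is the coefficient of $e^\la$ in $e^\varpi U_\unu$. Both $E_\unu$ and $U_\unu$ depend only
on $\nu$, by Lemma~\ref{lem:words}(1).
\end{proof}

\section{A closed combinatorial description of the factors}\label{sec:arcs}

\begin{defn}\label{def:arcs}
An {\sf inversion} of $\nu\in\Lambda$ is a root $\gamma\in R^+$ with
$\nu+\gamma\in\Lambda$, or equivalently with $\langle\nu,\gamma^\vee\rangle=-1$. We say that
a root $\beta$ {\sf supports} $\gamma$ if $\gamma-\beta\in R^+\cup\{0\}$. We define
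$\Arc(\nu)$ to be the set of inversions of $\nu$ such that
\begin{enumerate}
\item[(a)] no two of its members differ by a root, and
\item[(b)] every inversion of $\nu$ is supported by one of its members.
\end{enumerate}
\end{defn}

Exactly one set has these properties. Indeed, together they say that an inversion is a
member if and only if no member of smaller height supports it. The definition involves no
reduced word, path or polynomial.

\begin{thm}\label{thm:arcs}
If $W$ is simply laced, then $A_\unu=\Arc(\nu)$.
\end{thm}

\begin{proof}
Scale the form so that roots have square length $2$. Then $\beta$ supports $\gamma$ if and
only if $(\beta,\gamma)>0$ and $\hgt\beta\leq\hgt\gamma$. By Theorem~\ref{thm:product} the
elements of $A_\unu$ are pairwise orthogonal inversions of $\nu$, so (a) holds.

We prove (b) by induction, in the notation of \eqref{eq:step}. The weight $\varpi$ has no
inversions. Let $\gamma$ be an inversion of $\nu=\mu-\alpha$. Then
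$(\alpha,\gamma)=(\mu,\gamma)+1\geq0$. If this number is positive, $\alpha$ supports
$\gamma$. Otherwise $\gamma$ is orthogonal to $\alpha$ and is an inversion of $\mu$, so some
$\beta\in A_\umu$ supports it. If $\beta\notin X$, then $\beta\in A_\unu$ and we are done.

Suppose that $\beta\in X$. Then $(\gamma-\beta,\alpha)=1$, so $\gamma-\beta$ is a positive
root other than $\alpha$, and $(\beta,\gamma)=1$. Hence
$\delta=(\gamma-\beta)s_i=\gamma-\beta-\alpha$ is a positive root, and
\[
(\mu,\delta)=-1+1-1=-1,\qquad(\beta,\delta)=1-2+1=0.
\]
So $\delta$ is an inversion of $\mu$, and it is supported by some $\beta'\in A_\umu$ with
$\beta'\neq\beta$. If $\beta'\in X$, then $\alpha+\beta+\beta'$ lies in $A_\unu$. It supports
$\gamma$, as the difference is $\delta-\beta'$. If $\beta'\notin X$, then $\beta'$ lies in
$A_\unu$. It supports $\gamma$, as $(\beta',\gamma)=(\beta',\delta)>0$ and
$\hgt\beta'\leq\hgt\delta<\hgt\gamma$.
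\end{proof}

\begin{eg}
In type $(E_7,E_6)$, number the nodes so that $1,\dots,6$ form a chain and $7$ is joined
to $4$. The longest coset is $\nu=-\varpi$. Its inversions are the $27$ positive roots
involving $\alpha_1$. Its arcs are $\alpha_1$, the root
$\alpha_1+2\alpha_2+2\alpha_3+2\alpha_4+\alpha_5+\alpha_7$, and the highest root. So the
non-zero polynomials $n_{\la,\nu}$ are $1,q,q,q,q^2,q^2,q^2,q^3$.
\end{eg}

We now write the arcs in coordinates, to compare them with the diagrams of \cite{BDFHN}.
For the pairs $(A_{m-1},A_{k-1}\times A_{m-k-1})$ and $(D_m,A_{m-1})$, take the simple roots
$\eps_{a+1}-\eps_a$, together with $\eps_1+\eps_2$ in type $D$. The elements of $\Lambda$ are
the sign sequences $\frac12(\pm1,\dots,\pm1)$ with $k$ minus signs in type $A$ (taken
modulo $(1,\dots,1)$), and with an even number of minus signs in type $D$. Call positions
$a<b$ {\sf matched} if the sum of the signs in positions $a,\dots,c$ is positive for
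$a\leq c<b$ and zero for $c=b$. This is the usual matching of brackets, with $+$ opening
and $-$ closing.

\begin{prop}\label{prop:brackets}
For these pairs, the arcs of $\nu$ are the roots $\eps_b-\eps_a$ with $a<b$ matched,
together with $\eps_{c_1}+\eps_{c_2},\ \eps_{c_3}+\eps_{c_4},\dots$ in type $D$. Here
$c_1<c_2<\cdots$ are the positions of the unmatched minus signs.
\end{prop}

\begin{proof}
The listed roots are orthogonal inversions, so (a) holds. For (b), note that
$\hgt(\eps_b\pm\eps_a)=(b-1)\pm(a-1)$ for $a<b$. An inversion $\eps_b-\eps_a$ has $+$ at $a$
and $-$ at $b$. Then $a$ or $b$ is matched within $[a,b]$, and that arc supports it. An
inversion $\eps_a+\eps_b$ has $-$ at both positions. If either position is matched, that
arc supports it. Otherwise the list contains a root $\eps_a+\eps_c$ with $c\leq b$, which
supports it.
\end{proof}

\begin{rmk}
Write $\vee$ for $+$ and $\wedge$ for $-$. The two kinds of root in
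Proposition~\ref{prop:brackets} then become the undecorated and decorated northern arcs of
\cite[Section 8]{BDFHN}.
\end{rmk}

\section{Unfolding and the factorisation of the light leaves matrix}\label{sec:fact}

We mark objects attached to a second pair $(\widetilde W,\widetilde P)$ with a tilde.

\begin{lem}\label{lem:unfold}
There are a simply laced Hermitian symmetric pair $(\widetilde W,\widetilde P)$ and a linear
map $\psi\colon\widetilde V\to V$ with the following properties. The map $\psi$ sends simple
roots to simple roots, sends $\widetilde\varpi$ to $\varpi$, and restricts to a bijection
$\widetilde\Lambda\to\Lambda$. Two elements of $\widetilde\Lambda$ differ by a root if and only
if their images do.
\end{lem}

\begin{proof}
If $W$ is simply laced, take the identity.

For $(C_n,A_{n-1})$, the system $R$ has type $B_n$ and $\Lambda$ consists of all sign
sequences of length $n$. Take $(D_{n+1},A_n)$, in the coordinates above, and let $\psi$ delete
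the first coordinate. Sequences in $\widetilde\Lambda$ differ by a root when they differ in
exactly two places. This happens precisely when their images differ in one or two places,
that is, by a root.

For $(B_n,B_{n-1})$, the system $R$ has type $C_n$ and $\Lambda$ is the list
$\eps_n,\dots,\eps_1,-\eps_1,\dots,-\eps_n$. Take $(A_{2n-1},A_{2n-2})$, for which
$\widetilde\Lambda$ is a list of $2n$ vectors whose only linear relation is that they sum to
zero. Let $\psi$ send one list to the other, in order. In both lists the consecutive
differences are the simple roots, and any two entries differ by a root.
\end{proof}

\begin{thm}\label{thm:fact}
For every Hermitian symmetric pair and every $\nu\in\PW$ we have
\begin{equation}\label{eq:KL}
\sum_{\la\in\Lambda}n_{\la,\nu}(q)\,e^\la=e^\nu\prod_{\beta\in\Arc(\nu)}(1+qe^\beta),
\end{equation}
and the entries of $B$ lie in $\ZZ_{\geq0}[q+q^{-1}]$.
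\end{thm}

\begin{proof}
Use $\psi$ to identify $\widetilde\Lambda$ with $\Lambda$ and $\widetilde M$ with $M$. Since $\psi$
preserves heights, a difference of two weights is a positive root, or a simple root, on
one side exactly when it is so on the other. This has two consequences.

First, the two coset graphs have the same edges and differ only in their colouring. So
\begin{equation}\label{eq:sum}
U_i=\sum_{j\,:\,\psi(\widetilde\alpha_j)=\alpha_i}\widetilde U_j .
\end{equation}
Second, $\psi$ matches the arcs of $\nu$ on the two sides. Indeed, inversions and differences
of inversions are all differences of two weights. Write $C_\nu$ for the right-hand side of
\eqref{eq:KL}. By Theorems~\ref{thm:product} and~\ref{thm:arcs}, we have
$C_\nu=e^\varpi\widetilde U_\w$ for any reduced word $\w$ for $\nu$ in $\widetilde W$.

Now let $\w$ be an arbitrary word in the generators of $\widetilde W$. We have
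$e^\varpi\widetilde U_j=0$ for $s_j\in\widetilde P$. So Lemma~\ref{lem:words}(2), the relations
\eqref{eq:u2} and induction on length show that $e^\varpi\widetilde U_\w$ is either zero or of
the form $(q+q^{-1})^kC_\nu$. Expanding by \eqref{eq:sum} therefore gives
\[
e^\varpi U_\umu\in\sum_{\nu}\ZZ_{\geq0}[q+q^{-1}]\,C_\nu\qquad\text{for all }\mu\in\PW.
\]
Each $C_\nu$ is $e^\nu$ plus shorter terms with coefficients in $q\ZZ[q]$. We have thus
factorised $\Delta$ as in Definition~\ref{def:KL}, and that factorisation is unique.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (1) is Corollary~\ref{cor:unique} and Theorem~\ref{thm:basis}. Part (3) follows from
Theorem~\ref{thm:basis}, since being standard is a condition on $\la$ and $\nu$ alone.

For (2), Theorem~\ref{thm:fact} and the equation $\Delta=NB$ show that both $n_{\la,\nu}$ and
$\Delta_{\la,\unu}-n_{\la,\nu}$ have non-negative coefficients. If $\la-\nu$ is a sum of $k$
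distinct arcs, then $q^k$ occurs in $n_{\la,\nu}$. As there is at most one path, we get
$n_{\la,\nu}=\Delta_{\la,\unu}=q^k$. So the path exists, is standard, and has degree $k$. If
$\la-\nu$ is not such a sum, then $n_{\la,\nu}=0$ and no path is standard. The space
$\mathbb N_{\la,\unu}$ has graded dimension $n_{\la,\nu}$. It is therefore the line spanned by
the unique light leaf in the first case, and zero in the second. In simply laced type
$N=\Delta$, so every path is standard.
\end{proof}

The second factor, also computed in \cite{BDFHN}, comes at no further cost.

\begin{cor}
All paths in $\Path(\la,\unu)$ have non-negative degree. We have $b_{\la,\unu}=1$ if this set
contains a path of degree zero, and $b_{\la,\unu}=0$ otherwise.
\end{cor}

\begin{proof}
We have $b_{\la,\unu}\in\ZZ_{\geq0}[q+q^{-1}]$ and
$b_{\la,\unu}(1)\leq\Delta_{\la,\unu}(1)\leq1$, so $b_{\la,\unu}\in\{0,1\}$. Hence
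$\Delta=NB$ has entries in $\ZZ[q]$, and setting $q=0$ gives $B=\Delta|_{q=0}$.
\end{proof}

\begin{eg}
In type $(C_3,A_2)$, with coordinates $\eps_2,\eps_3,\eps_4$, let $\nu=(-,-,-)$ be the longest
coset. It unfolds to $(-,-,-,-)$, so Proposition~\ref{prop:brackets} gives
$\Arc(\nu)=\{\eps_2,\ \eps_3+\eps_4\}$. Six applications of \eqref{eq:step} give
\[
e^\varpi U_\unu=e^\nu(1+qe^{\eps_2})(1+e^{\eps_3})(1+qe^{\eps_4})=C_\nu+C_{\nu+\eps_3}.
\]
Four of the eight paths are standard, and their degrees are $0,1,1,2$. This agrees with the
matrices for $(C_3,A_2)$ in \cite[Section 2]{BDFHN}.
\end{eg}

\end{document}
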